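\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title{A sharp lower bound on the coboundary expansion of complete multipartite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dotterrer and Kahle proved that the complete $(d+1)$-partite complex has
normalized coboundary expansion at least $(d+1)/(2^{d+1}-1)$ in its top
dimension, with coefficients in $\ZZ_2$. Wild improved this bound and found
examples with expansion $(d+1)/2^d$, but the exact value remained open even for
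$d=2$. By testing a minimal cochain against coboundaries determined by a root
vertex, we show that the expansion is at least $(d+1)/2^d$ for every $d$.
Equality holds precisely when $2^d$ divides the size of every part, and we
describe all the extremal cochains. For tripartite complexes, the
computer-assisted lower bound of about $0.67$ is thus replaced by the optimal
value $3/4$.
\end{abstract}

\section{Introduction}
\label{sect-intro}
Coboundary expansion extends the edge expansion of graphs to simplicial
complexes. It originates in the work of Linial and Meshulam~\cite{LiMe06} on
random complexes and in that of Gromov~\cite{Gro10} on heavily covered points.
For complete complexes, its asymptotic value was found by Meshulam and
Wallach~\cite{MeWa09} and by Gromov. This paper solves the same problem for
complete multipartite complexes.

The known results are stated most easily after a few definitions. Let $d\ge1$
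and let $V_0,\dots,V_d$ be disjoint non-empty finite sets, called \emph{parts}.
The \emph{complete $(d+1)$-partite complex} $\Lambda$ consists of the sets with
at most one vertex in each part; these sets are its \emph{faces}. We write
$\Lambda^d_n$ if every part has $n$ vertices. An \emph{$r$-system} is a family of
$r$-element faces, that is, an $(r-1)$-dimensional cochain with coefficients in
$\ZZ_2$. The sum of two $r$-systems is their symmetric difference. To sample an
$r$-element face, choose $r$ parts uniformly at random and then a uniform vertex
in each of them. The \emph{density} $\norm{E}$ of an $r$-system $E$ is the
probability that this face belongs to $E$.

An $(r+1)$-element face belongs to the \emph{coboundary} $\delta E$ if an odd
number of its subsets belong to $E$. The map $\delta$ is linear and
$\delta\delta=0$. There are two $0$-systems, and the coboundary of the non-empty
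one consists of all the vertices. For $1\le r\le d$, a \emph{switching} replaces
an $r$-system $E$ by $E+\delta D$, where $D$ is an $(r-1)$-system. Set
\[[E]\coloneqq\min_D\norm{E+\delta D},\]
and call $E$ \emph{minimal} if $\norm{E}=[E]$. The \emph{coboundary expansion
constants} of $\Lambda$ are
\[
h_{r-1}(\Lambda)\coloneqq\min_E\frac{\norm{\delta E}}{[E]}
\qquad\text{and}\qquad
h(\Lambda)\coloneqq\min_{1\le r\le d}h_{r-1}(\Lambda),
\]
where $E$ ranges over the $r$-systems with $[E]>0$.

Dotterrer and Kahle~\cite{DoKa12} showed that
\[h_{d-1}(\Lambda^d_n)\ge\frac{d+1}{2^{d+1}-1};\]
related bounds were given by Gromov~\cite{Gro10} and by Lubotzky, Meshulam and
Mozes~\cite{LMM16}. The expansion of joins, of which $\Lambda^d_n$ is the basic
example, later became important in the work of Wagner and Wild~\cite{WaWi23} on
crossing numbers. In his thesis, Wild~\cite{Wil22} raised the lower bound to
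\begin{equation}\label{eq:wild}
h_{d-1}(\Lambda^d_n)\ge\frac{d+1}{3\cdot2^{d-1}-1},
\end{equation}
and improved it further by computer calculations with flag algebras. He also
showed that the exponential decay in $d$ cannot be avoided.

\begin{theorem}[Wild~\cite{Wil22}]\label{thm:wild}
If $2^d$ divides $n$, then $h_{d-1}(\Lambda^d_n)\le(d+1)/2^d$.
\end{theorem}

Wild transferred this upper bound to spherical buildings, which disproved a
conjecture from~\cite{LMM16}. He left the value of $h_{d-1}(\Lambda^d_n)$ open,
even for $d=2$. Our main result is that his construction is optimal in every
dimension.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a complete $(d+1)$-partite complex. Then
\[h_{r-1}(\Lambda)\ge\frac{r+1}{2^r}\qquad\text{for }1\le r\le d.\]
In particular, $h_{d-1}(\Lambda)\ge h(\Lambda)\ge(d+1)/2^d$. Each of these two
constants equals $(d+1)/2^d$ if and only if $2^d$ divides the size of every part.
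Moreover, for every $n$,
\[\frac{d+1}{2^d}\le h(\Lambda^d_n)\le h_{d-1}(\Lambda^d_n)<\frac{d+1}{2^d}+\frac{d+1}{n}.\]
\end{theorem}

For $d=2$, the bound of Dotterrer and Kahle is $3/7$, the bound~\eqref{eq:wild}
is $3/5$, Wild's computer-assisted bound is about $0.67$, and
Theorem~\ref{thm:main} gives $3/4$.

The extremal systems can be described completely. Given maps
$\psi_i\colon V_i\to\ZZ_2^d$ for $0\le i\le d$, consider the $(d+1)$-system
formed by the faces $\{x_0,\dots,x_d\}$, with $x_i\in V_i$, such that
\[\psi_0(x_0)+\dots+\psi_d(x_d)=0.\]
We call such a system \emph{linear}. It is \emph{balanced} if each $\psi_i$ takes
all $2^d$ values equally often, in which case its density is $2^{-d}$. These are
the systems behind Theorem~\ref{thm:wild}.

\begin{theorem}\label{thm:extremal}
Let $E$ be a $d$-system on a complete $(d+1)$-partite complex, and suppose that
$\delta E$ is not empty. Then $(d+1)[E]=2^d\norm{\delta E}$ if and only if
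$\delta E$ is a balanced linear system.
\end{theorem}

The top-dimensional case of Theorem~\ref{thm:main} has an elementary meaning.
Suppose that a $0/1$ array indexed by $\{1,\dots,n\}^{d+1}$ has $w$ ones and is a
sum modulo~$2$ of axis-parallel lines. Then it is a sum of at most $2^dw/n$ such
lines, and the factor $2^d$ is best possible. In the terminology of Kalachev and
Panteleev~\cite{KaPa22}, this determines the optimal product-expansion constant
of $d+1$ binary repetition codes. For $d=2$, the statement is one about graphs.
If a subgraph of $K_{n,n,n}$ has $e$ edges and contains at most half of the edges
of every cut of $K_{n,n,n}$, then at least $en/4$ triangles of $K_{n,n,n}$
contain an odd number of its edges.

Our approach follows an idea that Kr\'al', Mach and Sereni~\cite{KMS12} used for
complete graphs within Razborov's flag algebras~\cite{Raz07}. One compares a
minimal system with the switchings determined by a root, averages over the root,
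and adds a Cauchy--Schwarz inequality. As in their paper and in that of
Matou\v sek and Wagner~\cite{MaWa14}, the outcome is a non-linear relation between
the density of a minimal system and that of its coboundary. Here the non-linear
relation is needed even to obtain the linear bound. The new ingredients are a
relation that survives induction on the dimension and a weighting of the roots
that matches it. No computer calculation is involved.

Section~\ref{sect-roots} sets up the rooted switchings. Section~\ref{sect-first}
treats tripartite complexes with uniformly chosen roots, which shows where the
constant $3/4$ comes from. The lower bounds in Theorem~\ref{thm:main} are proved
in Section~\ref{sect-second}, and the remaining statements in
Section~\ref{sect-extremal}.

\section{Rooted switchings}
\label{sect-roots}
We need only one root, so we use expectations in place of the formalism of flag
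algebras. Single out the part $V_0$, and let $\Lambda'$ be the complete
$d$-partite complex on $V_1,\dots,V_d$. The symbols $\Ex_x$ and $\Ex_{x,y}$ denote
expectations over independent uniform vertices of $V_0$.

Let $E$ be an $r$-system on $\Lambda$ with $r\ge1$. The \emph{link} $E_x$ of a
vertex $x\in V_0$ is the $(r-1)$-system on $\Lambda'$ formed by the faces $S$
with $S\cup\{x\}\in E$. If $r\le d$, the members of $E$ that avoid $V_0$ form an
$r$-system $E'$ on $\Lambda'$. Densities, coboundaries and switchings of these
systems are always taken in $\Lambda'$. A random $r$-element face meets $V_0$
with probability $r/(d+1)$, so
\begin{equation}\label{eq:split}
(d+1)\norm{E}=(d+1-r)\norm{E'}+r\,\Ex_x\norm{E_x}.
\end{equation}
The definition of the coboundary gives
\begin{equation}\label{eq:link}
(\delta E)_x=E'+\delta E_x.
\end{equation}
Consequently, the links of $F\coloneqq\delta E$ satisfy
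\begin{equation}\label{eq:pair}
F_x+F_y=\delta(E_x+E_y)\qquad\text{for all }x,y\in V_0.
\end{equation}

The next lemma is a form of the coning argument that underlies the earlier
bounds~\cite{DoKa12,Gro10,Wil22}. It is important for us that it holds for each
root separately.

\begin{lemma}\label{lem:root}
Let $2\le r\le d$, let $E$ be an $r$-system and let $F=\delta E$. For every
$x\in V_0$,
\[(d+1)[E]\le(d+1-r)\norm{F_x}+r\,\Ex_y\bigl([E_x+E_y]\bigr).\]
\end{lemma}

\begin{proof}
For each $y\in V_0$, choose an $(r-2)$-system $D_y$ on $\Lambda'$ such that
$E_x+E_y+\delta D_y$ is minimal. Let $D$ be the $(r-1)$-system on $\Lambda$ that
has the links $D_y$ and satisfies $D'=E_x$. By~\eqref{eq:link}, the system
$G\coloneqq E+\delta D$ has
\[G'=E'+\delta E_x=F_x\qquad\text{and}\qquad G_y=E_y+E_x+\delta D_y.\]
Since $[E]\le\norm{G}$, the lemma follows from~\eqref{eq:split} applied to $G$.
\end{proof}

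Lemma~\ref{lem:root} reduces questions about $r$-systems to questions about
$(r-1)$-systems. The reduction ends with the following standard estimate for
cuts.

\begin{lemma}\label{lem:base}
Every $1$-system $E$ satisfies $[E]\le1/2$ and
\[\norm{\delta E}\ge2[E]\bigl(1-[E]\bigr)\ge[E].\]
If $\norm{\delta E}=[E]>0$, then $E$ contains exactly half of each part.
\end{lemma}

\begin{proof}
Let $s_i\coloneqq1-2\abs{E\cap V_i}/\abs{V_i}$, and let $s$ be the mean of
$s_0,\dots,s_d$. The only non-trivial switching replaces $E$ by its complement,
so $[E]=(1-\abs{s})/2$. Furthermore,
\[
1-2\norm{\delta E}=\frac{1}{d(d+1)}\sum_{i\ne j}s_is_j
=s^2-\frac{1}{d(d+1)}\sum_i(s_i-s)^2\le s^2.
\]
As $1-s^2=4[E](1-[E])$, this proves the inequalities. If
$\norm{\delta E}=[E]>0$, then both are tight. The second one forces $s=0$, and
the first one forces $s_i=s$ for all $i$.
\end{proof}

\subsection{Example}
To see the two lemmas at work, we recover~\eqref{eq:wild}. Let $K_d$ be the least
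number such that $(d+1)[E]\le K_d\norm{\delta E}$ for all $d$-systems $E$ on
complete $(d+1)$-partite complexes. Lemma~\ref{lem:base} gives $K_1\le2$. For
$d\ge2$, average Lemma~\ref{lem:root} over $x$ and use~\eqref{eq:pair}. Since
$\Ex_x\norm{F_x}=\norm{F}$, we get
\[(d+1)[E]\le\norm{F}+K_{d-1}\,\Ex_{x,y}\norm{F_x+F_y}\le(1+2K_{d-1})\norm{F}.\]
Thus $K_d\le2K_{d-1}+1$, and so $K_d\le3\cdot2^{d-1}-1$. To reach $K_d=2^d$, we
must remove the term $+1$ at every step.

\section{First bound}
\label{sect-first}
The example ignores the fact that two links must overlap on average. The
Cauchy--Schwarz inequality measures this overlap.

\begin{lemma}\label{lem:square}
Let $1\le r\le d$, let $F$ be an $(r+1)$-system and let $\beta=\Ex_x\norm{F_x}$.
Then
\[\Ex_{x,y}\norm{F_x+F_y}\le2\beta(1-\beta).\]
Equality holds if and only if every $r$-element face of $\Lambda'$ belongs to
$F_x$ for exactly $\beta\abs{V_0}$ vertices $x$.
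\end{lemma}

\begin{proof}
For an $r$-element face $S$ of $\Lambda'$, let $p(S)$ be the proportion of
vertices $x\in V_0$ with $S\in F_x$. For a random $S$, the mean of $p(S)$ is
$\beta$. Hence
\[
\Ex_{x,y}\norm{F_x+F_y}=2\,\Ex_S\bigl(p(S)-p(S)^2\bigr)
=2\beta(1-\beta)-2\,\Ex_S\bigl(p(S)-\beta\bigr)^2.\qedhere
\]
\end{proof}

For tripartite complexes, this already gives the optimal constant when the
coboundary is dense.

\begin{theorem}\label{thm:first}
Let $E$ be a $2$-system on a complete tripartite complex, and let
$\alpha=\norm{\delta E}$. Then $3[E]\le5\alpha-4\alpha^2$. In particular,
$\alpha\ge\frac34[E]$ whenever $\alpha\ge1/4$.
\end{theorem}

\begin{proof}
Let $F=\delta E$. By~\eqref{eq:pair} and Lemma~\ref{lem:base}, we have
$[E_x+E_y]\le\norm{F_x+F_y}$. Lemmas~\ref{lem:root} and~\ref{lem:square} now give
\[3[E]\le\alpha+2\,\Ex_{x,y}\norm{F_x+F_y}\le\alpha+4\alpha(1-\alpha).\qedhere\]
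\end{proof}

When $\alpha<1/4$, the guaranteed overlap is too small, and the saving must come
from elsewhere. If the links have similar densities, then $F_x+F_y$ has density
below $1/2$, where Lemma~\ref{lem:base} is stronger than the linear bound just
used. If their densities differ, we gain by preferring roots with sparse links.
The weights in the next section exploit both effects at once.

\section{Sharp bound}
\label{sect-second}
For an integer $r\ge1$ and $t\in[0,1]$, define
\[f_r(t)\coloneqq\frac{(2^r-1)\,t}{1-\min\{t,2^{-r}\}}.\]
This function is increasing, and
\begin{equation}\label{eq:f}
(2^r-1)\,t\le f_r(t)\le2^rt.
\end{equation}
The upper bound is attained exactly when $t=0$ or $t\ge2^{-r}$. In view
of~\eqref{eq:f}, the lower bounds in Theorem~\ref{thm:main} follow from the next
statement.

\begin{theorem}\label{thm:profile}
Let $1\le r\le d$. Every $r$-system $E$ on a complete $(d+1)$-partite complex
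satisfies
\[(r+1)[E]\le f_r\bigl(\norm{\delta E}\bigr).\]
\end{theorem}

\begin{proof}
We use induction on $r$, for all $d\ge r$ simultaneously. Put $F=\delta E$ and
$\alpha=\norm{F}$.

Suppose that $r=1$, and let $t=2[E]\le1$. If $\alpha\ge1/2$, then
$t\le2\alpha=f_1(\alpha)$. If $\alpha<1/2$, then Lemma~\ref{lem:base} and the
inequality $(2-t)(1+t)\ge2$ give
\[\alpha\ge\frac{t(2-t)}{2}\ge\frac{t}{1+t},\]
and so $t\le\alpha/(1-\alpha)=f_1(\alpha)$.

Now suppose that $r\ge2$, and write $N=2^r$. A random $(r+1)$-element face can be
sampled by choosing a uniform part, a uniform vertex in it, and a random
$r$-element face on the other parts. Hence some part has average link density at
most $\alpha$, and we may take it to be $V_0$. With
\[a_x\coloneqq\norm{F_x},\qquad \beta\coloneqq\Ex_xa_x,\qquad
t_{xy}\coloneqq\norm{F_x+F_y},\]
we thus have $\beta\le\alpha$. Apply the induction hypothesis to the
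$(r-1)$-systems $E_x+E_y$ on $\Lambda'$. By~\eqref{eq:pair} and
Lemma~\ref{lem:root}, every root $x\in V_0$ satisfies
\begin{equation}\label{eq:rooted}
(d+1)[E]\le(d+1-r)\,a_x+\Ex_yf_{r-1}(t_{xy}).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
(d+1)[E]\le(d-r)\beta+f_r(\beta).
\end{equation}

Assume first that $\beta\ge1/N$. Average~\eqref{eq:rooted} over $x$. Using
$f_{r-1}(t)\le Nt/2$ and Lemma~\ref{lem:square}, we obtain
\[(d+1)[E]\le(d+1-r)\beta+N\beta(1-\beta)\le(d-r)\beta+N\beta,\]
which is~\eqref{eq:claim}.

Assume next that $\beta<1/N$. Give the root $x$ the weight
\[w_x\coloneqq1-2\min\{a_x,2/N\}.\]
The weights are non-negative because $N\ge4$, and their mean $w$ satisfies
\begin{equation}\label{eq:mean}
w\ge1-2\beta>0.
\end{equation}
Since $w_x$ is a non-increasing function of $a_x$, the product
$(w_x-w_y)(a_x-a_y)$ is never positive. Taking its expectation shows that
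\begin{equation}\label{eq:cheb}
\Ex_x(w_xa_x)\le w\beta.
\end{equation}
Moreover, $t_{xy}\le a_x+a_y$, and therefore
\[
\frac{w_x+w_y}{2}=1-\min\{a_x,2/N\}-\min\{a_y,2/N\}\le1-\min\{t_{xy},2/N\}.
\]
The last expression is the denominator of $f_{r-1}(t_{xy})$. By the symmetry
$t_{xy}=t_{yx}$ and Lemma~\ref{lem:square}, it follows that
\begin{equation}\label{eq:key}
\begin{split}
\Ex_{x,y}\bigl(w_xf_{r-1}(t_{xy})\bigr)
&=\Ex_{x,y}\Bigl(\frac{w_x+w_y}{2}\,f_{r-1}(t_{xy})\Bigr)\\
&\le\Bigl(\frac N2-1\Bigr)\Ex_{x,y}t_{xy}\le(N-2)\beta(1-\beta).
\end{split}
\end{equation}
Multiply~\eqref{eq:rooted} by $w_x/w$ and average over $x$.
By~\eqref{eq:mean}, \eqref{eq:cheb} and~\eqref{eq:key},
\[(d+1)[E]\le(d-r)\beta+\beta+\frac{(N-2)\beta(1-\beta)}{1-2\beta}.\]
This yields~\eqref{eq:claim}, because
\[
\beta+\frac{(N-2)\beta(1-\beta)}{1-2\beta}
=\frac{(N-1)\beta}{1-\beta}-\frac{\beta^2(1-N\beta)}{(1-\beta)(1-2\beta)}
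\le f_r(\beta).
\]

Finally, $2^r-1\ge r+1$ for $r\ge2$, so~\eqref{eq:f} gives
$\beta\le f_r(\beta)/(r+1)$. Substituting this in~\eqref{eq:claim}, we conclude
that
\[(d+1)[E]\le\frac{d+1}{r+1}\,f_r(\beta)\le\frac{d+1}{r+1}\,f_r(\alpha).\qedhere\]
\end{proof}

\section{Extremal systems}
\label{sect-extremal}
We begin with the construction from~\cite{Wil22}. Its short proof is included
because we use it for parts of any size.

\begin{lemma}\label{lem:linear}
Let $F$ be the linear system given by maps $\psi_0,\dots,\psi_d$, where each
$\psi_i$ takes every value at most $\rho\abs{V_i}$ times. Then $F$ is a
coboundary, and every $d$-system $E$ with $\delta E=F$ satisfies
$\norm{F}\le\rho(d+1)[E]$.
\end{lemma}

\begin{proof}
Let $\psi_{i,j}$ be the $j$-th coordinate of $\psi_i$. Modulo $2$, the indicator
function of $F$ is
\[\prod_{j=1}^d\bigl(1+\psi_{0,j}(x_0)+\dots+\psi_{d,j}(x_d)\bigr).\]
Each term in the expansion of this product involves at most $d$ of the $d+1$
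variables. The indicator function is therefore a sum $e_0+\dots+e_d$ in which
$e_i$ does not depend on $x_i$. Each $e_i$ specifies a family of $d$-element
faces avoiding $V_i$, and the union of these families has coboundary $F$.

Now let $\delta E=F$. After a switching, we may assume that $E$ is minimal. Let
$T=\{x_0,\dots,x_d\}$ be a random face. If $T\in F$, then
$T\setminus\{x_i\}\in E$ for some $i$. Given $T\setminus\{x_i\}$, the probability
that $T\in F$ is at most $\rho$. Hence
\[\norm{F}\le\rho\sum_{i=0}^d\Pr\bigl(T\setminus\{x_i\}\in E\bigr)=\rho(d+1)\norm{E}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Write $N=2^d$, $F=\delta E$ and $\alpha=\norm{F}>0$. If $F$ is a balanced linear
system, then $(d+1)[E]\ge N\alpha$ by Lemma~\ref{lem:linear} with $\rho=1/N$, and
Theorem~\ref{thm:profile} gives the reverse inequality.

Conversely, suppose that $(d+1)[E]=N\alpha$. We use induction on $d$. If $d=1$,
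then $E$ contains half of each part by Lemma~\ref{lem:base}, and we take for
$\psi_0$ and $\psi_1$ the indicator functions of $V_0\cap E$ and
$V_1\setminus E$.

Let $d\ge2$. Theorem~\ref{thm:profile} gives $f_d(\alpha)\ge N\alpha$, so
$\alpha\ge1/N$. On the other hand, Lemma~\ref{lem:root},
Theorem~\ref{thm:profile} for $\Lambda'$ and Lemma~\ref{lem:square} give, in this
order,
\[
N\alpha\le\alpha+d\,\Ex_{x,y}\bigl([E_x+E_y]\bigr)
\le\alpha+\frac N2\,\Ex_{x,y}\norm{F_x+F_y}\le\alpha+N\alpha(1-\alpha).
\]
It follows that $\alpha=1/N$ and that all three inequalities are tight. The
second one is then tight for each pair $x,y$. Any part can play the role of
$V_0$, so Lemma~\ref{lem:square} and the induction hypothesis imply the following
for every $i$.
\begin{itemize}
\item[(a)] Each $d$-element face avoiding $V_i$ is completed to a member of $F$
by exactly $\abs{V_i}/N$ vertices of $V_i$.
\item[(b)] If $x,y\in V_i$ and $F_x\ne F_y$, then $F_x+F_y$ is a balanced linear
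system on the other $d$ parts. In particular, its density is $2/N$.
\end{itemize}

Applying (a) to a part that does not contain $x$, we see that every link $F_x$
has density $1/N$. By (b), two links of vertices of $V_i$ are thus equal or
disjoint. Group the vertices of $V_i$ into classes according to their links.
By~(a), each class has $\abs{V_i}/N$ vertices, so there are $N$ classes.
Membership in $F$ depends only on the classes of the vertices. The maps that
define a system in (b) are also constant on classes, because vertices with
different values have different links in a balanced linear system. Hence (a) and
(b) remain true if we keep one vertex from each class, and it suffices to treat
the case where every part has $N$ vertices.

For $z=(z_1,\dots,z_d)\in V_1\times\dots\times V_d$, let $g(z)$ be the unique
vertex of $V_0$ that completes $z$ to a member of $F$. By (a), the function $g$
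is a bijection in each variable when the others are fixed.

Fix $j\ge1$ and distinct vertices $x,y\in V_j$. The map $V_0\to\ZZ_2^{d-1}$ in
the description of $F_x+F_y$ is two-to-one. Let $\tau_{xy}$ be the involution of
$V_0$ that exchanges the two vertices in each of its fibres, and let $\tau_{xx}$
be the identity. When $z_j$ changes from $x$ to $y$, the old and the new value of
$g$ are distinct, and each forms a member of $F_x+F_y$ together with the other
coordinates of $z$. They therefore lie in the same fibre. In other words,
\begin{equation}\label{eq:tau}
g(\dots,y,\dots)=\tau_{xy}\bigl(g(\dots,x,\dots)\bigr)
\end{equation}
for all values of the other coordinates.

Choose $o=(o_1,\dots,o_d)$, and put $\pi_j(x)\coloneqq\tau_{o_jx}$ for
$x\in V_j$. Since $d\ge2$, the function $g$ remains surjective when one variable
is fixed. Thus~\eqref{eq:tau} gives $\tau_{xy}\pi_j(x)=\pi_j(y)$, that is,
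\begin{equation}\label{eq:pi}
\tau_{xy}=\pi_j(y)\pi_j(x).
\end{equation}
All three permutations in~\eqref{eq:pi} have order at most two, so $\pi_j(x)$ and
$\pi_j(y)$ commute. The group $\Gamma_j$ generated by the permutations $\pi_j(x)$
is therefore abelian. It is transitive, because $x\mapsto\pi_j(x)(g(o))$ is a
bijection from $V_j$ to $V_0$. A transitive abelian group of permutations of $N$
points has order $N$. Hence $\pi_j$ is a bijection from $V_j$ to $\Gamma_j$, and
$\Gamma_j$ is isomorphic to $\ZZ_2^d$.

By~\eqref{eq:tau} and~\eqref{eq:pi}, any prescribed element of $\Gamma_j$ can be
applied to $g(z)$ by changing $z_j$, and the change does not depend on the other
coordinates. Changing two coordinates in either order shows that the elements of
$\Gamma_i$ commute with those of $\Gamma_j$ for $i\ne j$. The groups
$\Gamma_1,\dots,\Gamma_d$ thus generate a transitive abelian group $\Gamma$. It
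has order $N$, so it equals each $\Gamma_j$.

For $v\in V_0$, let $\pi_0(v)$ be the unique element of $\Gamma$ that sends
$g(o)$ to $v$. Repeated use of~\eqref{eq:tau} gives
$g(z)=\pi_1(z_1)\cdots\pi_d(z_d)(g(o))$. Hence $\{v,z_1,\dots,z_d\}$ belongs to
$F$ if and only if $\pi_0(v)\pi_1(z_1)\cdots\pi_d(z_d)$ is the identity.
Identifying $\Gamma$ with $\ZZ_2^d$, we see that $F$ is a balanced linear system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds were proved in Section~\ref{sect-second}. The sequence
$(r+1)/2^r$ is strictly decreasing for $r\ge1$, so $h(\Lambda)=(d+1)/2^d$ if and
only if $h_{d-1}(\Lambda)=(d+1)/2^d$. By Theorem~\ref{thm:extremal} and
Lemma~\ref{lem:linear}, this happens exactly when $\Lambda$ carries a balanced
linear system, that is, when $2^d$ divides the size of every part.

For $\Lambda^d_n$, choose maps $\psi_i$ that attain the value $0$ and take every
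value at most $\lceil n/2^d\rceil$ times. The resulting linear system is not
empty, and Lemma~\ref{lem:linear} gives
\[h_{d-1}(\Lambda^d_n)\le\frac{d+1}{n}\Bigl\lceil\frac{n}{2^d}\Bigr\rceil
<\frac{d+1}{2^d}+\frac{d+1}{n}.\qedhere\]
\end{proof}

\section{Conclusion}
Theorem~\ref{thm:main} gives the limit of $h(\Lambda^d_n)$ as $n\to\infty$ for
every $d$, and the exact value when $2^d$ divides $n$. For the other values of
$n$, it shows that the constant exceeds $(d+1)/2^d$ by a positive amount smaller
than $(d+1)/n$. We have not determined this amount; for $d=2$, Wild~\cite{Wil22}
has conjectured the precise value for each $n$. We also do not claim that the
bound on $h_{r-1}(\Lambda)$ is optimal when $1<r<d$.

The proof depends on the coefficients through Lemma~\ref{lem:square}, where a
face common to two links always cancels. Over a larger abelian group, two
non-zero values need not cancel. It would be interesting to know whether the
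lower bound $(d+1)/2^d$ holds for every abelian group, with cochains measured by
the density of their support.

\end{document}
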